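# Learning in network zero-sum games is Hamiltonian: a proof by one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailey and Piliouras proved that continuous-time Follow-the-Regularized-Leader (FTRL) in a network zero-sum game satisfies Hamilton's equations. We give a self-contained proof of a few lines, for the same Hamiltonian in the same coordinates. The Hamiltonian is a maximum of affine functions, and the slope of the active one is the FTRL velocity turned through a right angle. The proof uses no convex duality and no convexity or smoothness of the regularizers. Half of it already gives a nonsmooth version that includes fictitious play. We also recover the coordination and bipartite variants, and correct the stated extension to affine payoffs.

## 1. The theorem

Agent $i\in\{1,\dots,n\}$ has a nonempty compact strategy set $K_i\subset\mathbb R^{d_i}$ and a continuous regularizer $h_i:K_i\to\mathbb R$. Put
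$$K=\prod_iK_i\subset\mathbb R^d,\qquad h(u)=\sum_ih_i(u_i),\qquad f(w)=\max_{u\in K}\{\langle u,w\rangle-h(u)\}.$$
Call a maximizer a *leader* at $w$. The maximization separates over the agents, so $f(w)=\sum_if_i(w_i)$, where $f_i$ is the function written $h_i^*$ in [BP].

Let $A=(A^{(ij)})$ be the block matrix of payoffs, with zero diagonal blocks. The network zero-sum condition of [BP], $A^{(ij)}=-(A^{(ji)})^\top$, says that
$$A^\top=-A.$$

An *FTRL trajectory* from $y_0\in\mathbb R^d$ is a measurable curve $x:[0,\infty)\to K$ such that
$$X(t)=\int_0^tx(s)\,ds,\qquad y(t)=y_0+AX(t),\qquad x(t)\text{ is a leader at }y(t).\tag{1}$$
Thus $X$ is the cumulative strategy and $y$ is the cumulative payoff. The Hamiltonian of [BP] is
$$H(q,p)=f(p)+f(y_0+Aq).$$

We use the following hypothesis.

> **(U)** At every $w$ there is only one leader, denoted $Q(w)$.

In [BP] the sets $K_i$ are convex and the $h_i$ are strongly convex and continuously differentiable. Then (U) holds, since the midpoint of two distinct leaders would beat both. The following statement therefore contains their main theorem [BP, Theorems 4.3 and 4.4] at full strength.

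**Theorem 1.** *Assume $A^\top=-A$ and (U). Along every FTRL trajectory, $H$ is differentiable at $(X(t),y(t))$, Hamilton's equations*
$$\dot X=\nabla_pH(X,y),\qquad \dot y=-\nabla_qH(X,y)$$
*hold, and $H(X(t),y(t))$ is constant.*

## 2. Previous proofs and what is new

Hofbauer [H] found a Hamiltonian structure for two-player replicator dynamics. Mertikopoulos, Papadimitriou and Piliouras [MPP] found a constant of motion for FTRL in network zero-sum games with an interior equilibrium. I know three treatments of the Hamiltonian structure for general regularizers.

- **Bailey and Piliouras [BP]** import the theorem that the conjugate of a strongly convex function is differentiable, with gradient equal to the maximizer. For two agents, they then compute the time derivative and the two partial derivatives of the energy separately. They state that the network case follows identically.
- **Wibisono, Tao and Piliouras [WTP]** use conjugate differentiation to write the dynamics as a skew-gradient flow, $\dot y=A\nabla f(y)$ in our notation. Conservation then takes one line. This is a noncanonical formulation, rather than the equations of Theorem 1.
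- **Ota and Fujimoto [OF]** obtain canonical equations for a different Hamiltonian, $\langle\nabla f(y),Ax\rangle$, which vanishes on FTRL trajectories. Their proof needs second derivatives of $f$.

The simplest proof of Theorem 1 that I can assemble from this literature uses the notation of [WTP], cites the conjugate differentiation theorem, and differentiates $H$ in each variable by the chain rule.

The proof below replaces the cited theorem and those computations by a single comparison of two affine functions. It is simpler in three respects.

1. **It needs no convex analysis.** It uses compactness and elementary calculus. The theorem imported by [BP] comes out as the special case $A=0$.
2. **It has one step.** The same inequality gives differentiability and both of Hamilton's equations.
3. **It needs fewer hypotheses.** Only (U) is used. If (U) is dropped, $f$ need not be differentiable and the earlier computations no longer apply. The lower half of our inequality still gives Hamilton's equations in subgradient form, together with conservation (Theorem 2).

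The original proof is already short once its imported theorem is granted. The gain here is in the complete argument, prerequisites included, and not in the lines that follow that citation. The comparison itself is the classical envelope argument (see Danskin [D]). The contribution is to apply it once, directly to $H$ on phase space, where it proves the whole theorem.

## 3. Proof of Theorem 1

First, $Q$ is continuous. Indeed, if $w_k\to w$, every limit point of $Q(w_k)$ in the compact set $K$ is a leader at $w$ by continuity of $h$, and so equals $Q(w)$. Hence $x=Q(y)$ is continuous in $t$, and (1) gives $\dot X=x$ and $\dot y=Ax$.

Since $\langle v,Aq\rangle=-\langle Av,q\rangle$, the definition of $H$ reads
$$H=\max_{u,v\in K}L_{u,v},\qquad L_{u,v}(q,p)=\langle u,p\rangle-\langle Av,q\rangle+\langle v,y_0\rangle-h(u)-h(v).\tag{2}$$
The maximum is attained when $u$ is a leader at $p$ and $v$ is a leader at $y_0+Aq$.

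Fix $t$. At $z=(X,y)$ both of these arguments equal $y$, so the maximizing pair is $(x,x)$. Let $(u,v)$ be the maximizing pair at $z+\delta$, where $\delta=(\delta_q,\delta_p)$. The affine function $D=L_{u,v}-L_{x,x}$ satisfies $D(z)\le0\le D(z+\delta)$. Therefore
$$0\le H(z+\delta)-L_{x,x}(z+\delta)\le D(z+\delta)-D(z)=\langle u-x,\delta_p\rangle-\langle A(v-x),\delta_q\rangle.\tag{3}$$
As $\delta\to0$ we have $u,v\to x$, so the right side is $o(|\delta|)$. Thus $H$ is differentiable at $z$, with the slope of $L_{x,x}$:
$$(\nabla_qH,\nabla_pH)=(-Ax,\,x)=(-\dot y,\,\dot X).$$
These are Hamilton's equations. This gradient is orthogonal to the velocity $(\dot X,\dot y)$, so $H$ is constant along the trajectory. ∎

The proof of the main theorem is complete. The remaining sections treat extensions.

## 4. Arbitrary regularizers and arbitrary tie-breaking

The lower bound in (3) does not use (U). By (2), $H$ is convex. Recall that $g\in\partial H(z)$ means $H(z')\ge H(z)+\langle g,z'-z\rangle$ for all $z'$.

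**Theorem 2.** *Assume only $A^\top=-A$. Every FTRL trajectory satisfies*
$$(-\dot y,\dot X)\in\partial H(X,y)\quad\text{for almost every }t,$$
*and $H(X(t),y(t))$ is constant.*

*Proof.* The curve $z=(X,y)$ is Lipschitz, with $\dot z=(x,Ax)$ almost everywhere. By (2), the affine function $L_t=L_{x(t),x(t)}$ lies below $H$ and touches it at $z(t)$. Its slope is $(-Ax(t),x(t))$, which proves the inclusion.

The slopes in (2) are bounded, so $E(s)=H(z(s))$ is Lipschitz. The function $s\mapsto E(s)-L_t(z(s))$ has a minimum at $s=t$. Hence, for almost every $t$,
$$\dot E(t)=\langle x,Ax\rangle-\langle Ax,x\rangle=0.$$
A Lipschitz function whose derivative vanishes almost everywhere is constant. ∎

For $h=0$ and $y_0=0$, each agent best-responds to the empirical average $X(t)/t$. This is continuous-time fictitious play, here on an arbitrary zero-sum network. For its Hamiltonian structure with two players see van Strien [vS], and for the skew-gradient view see [ALW, LPSW]. Subgradient forms of Hamilton's equations go back at least to Rockafellar [R].

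**Discrete time.** The function $L_{x,x}$ is constant in the direction $(x,Ax)$. So whenever $y=y_0+AX$ and $x$ is a leader at $y$,
$$H(X+\eta x,\ y+\eta Ax)\ge L_{x,x}(X,y)=H(X,y)$$
for every step size $\eta$. Thus discrete-time FTRL never decreases the energy, as shown in [BP, Section 5.3]. Convexity proofs of this fact also appear in [WTP] and, for fictitious play, in [ALW].

## 5. The variants in [BP]

Assume (U) from now on. Apply Theorem 1 to a single agent, with $A=0$ and arbitrary $y_0$. The constant curve $x=Q_i(y_0)$ is a trajectory, so
$$\nabla f_i=Q_i\quad\text{everywhere},\tag{4}$$
where $Q_i$ is agent $i$'s leader map.

### Coordination and bipartite games

We include this case for completeness; given (4), the computation is that of [BP].

Let $A^\top=\sigma A$, with $\sigma=-1$ for zero-sum games and $\sigma=1$ for coordination games. Let $I,J$ be the two sides of a bipartite network, or let both be the set of all agents in an arbitrary network. Subscripts denote blocks, and $f_I=\sum_{i\in I}f_i$.

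**Corollary 3.** *Along every FTRL trajectory, $(X_I,y_I)$ satisfies Hamilton's equations for, and conserves,*
$$H_{I,J}(q,p)=f_I(p)-\sigma f_J\big(y_J(0)+A_{JI}q\big).$$

*Proof.* In both cases $y_J=y_J(0)+A_{JI}X_I$ and $\dot y_I=A_{IJ}x_J$. By (4), the gradient of $H_{I,J}$ at $(X_I,y_I)$ is
$$(-\sigma A_{JI}^\top x_J,\ x_I)=(-A_{IJ}x_J,\ x_I)=(-\dot y_I,\dot X_I).$$
It is orthogonal to the velocity, which gives conservation. ∎

This covers Theorems 3.1 and 3.2 and Corollaries 4.1 and 4.2 of [BP].

### Affine payoffs

Section 6 of [BP] adds linear terms to the payoffs. With $b_i=\sum_{j\ne i}b^{(ij)}$, the cumulative payoff becomes
$$y(t)=y_0+AX(t)+tb.\tag{5}$$
For zero-sum games, Theorem 6.1 of the arXiv version asserts the invariance of
$$f(y)+f(y_0+AX+b)-\langle b,X\rangle.\tag{6}$$
This is false as printed. Take two agents with $K_i=[-4,4]$, $h_i(u)=u^2/2$, and
$$A=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad y_0=(2,1),\qquad b=(1,1).$$
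Here $Q(w)=w$ on the square. At $t=0$ we have $\dot X=(2,1)$, $A\dot X=(1,-2)$ and $\dot y=(2,-1)$. The derivative of (6) is therefore $3-1-3=-1$.

The one-sided energy of Theorem 6.2 is $f_1(y_1)+f_2(y_2(0)-X_1+b_2)-b_1X_1$, and its derivative is $4-4-2=-2$. Replacing $b$ by $tb$ inside the second terms does not restore invariance: the two derivatives become $3$ and $1$.

The dynamics are nevertheless Hamiltonian. The repair is the shift of momentum that Volterra [V] used for the Lotka–Volterra equations; see [SR, Section 2] for an account.

**Proposition 4.** *Suppose there are nonzero reals $\lambda_i$ such that $B=\Lambda A$ is skew-symmetric, where $\Lambda$ multiplies block $i$ by $\lambda_i$. Put*
$$F(w)=\sum_i\lambda_if_i(w_i/\lambda_i),\qquad G(q,p)=F\big(p+\tfrac12Bq\big)-\langle\Lambda b,q\rangle.$$
*Under the invertible linear substitution $q=X$, $p=\Lambda y-\frac12BX$, the FTRL equations*
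$$\dot X=Q(y),\qquad \dot y=AQ(y)+b$$
*are equivalent to Hamilton's equations for $G$. In particular, $G=\sum_i\lambda_i\big(f_i(y_i)-\langle b_i,X_i\rangle\big)$ is conserved.*

*Proof.* We have $p+\frac12Bq=\Lambda y$, and $\nabla F(\Lambda y)=Q(y)$ by (4). Since $B^\top=-B$, Hamilton's equations for $G$ are
$$\dot q=Q(y),\qquad \dot p=\tfrac12BQ(y)+\Lambda b.$$
Given the first equation, the second is equivalent to $\Lambda\dot y=BQ(y)+\Lambda b$, that is, to $\dot y=AQ(y)+b$. Conservation follows as before. ∎

The function $G$ depends on neither $t$ nor $y_0$. The proposition covers every class of games in the results of [BP, Section 6].

- **Zero-sum networks.** Take all $\lambda_i=1$.
- **Bipartite coordination games.** Take $\lambda_i=1$ on one side and $\lambda_i=-1$ on the other.
- **Two agents with two actions each.** Write $x_i=(\xi_i,1-\xi_i)$. Then $\xi_i$ is the leader on $[0,1]$ for the score $y_{i1}-y_{i2}$ and the regularizer $h_i(\xi,1-\xi)$. This score has derivative $a_i\xi_{3-i}+b_i$ for constants $a_i,b_i$. For almost every game $a_1a_2\ne0$, and we take $(\lambda_1,\lambda_2)=(a_2,-a_1)$.
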